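\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof of Rellich-type estimates]
{A short proof of Rellich-type asymptotics on rank one symmetric
spaces of noncompact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of Ganguly's lower bounds for the
$L^p$-mass, on large annuli, of solutions of
$\Delta_Xf+(\la^2+\rho^2)f=0$ outside a ball in a rank one symmetric space
$X$ of noncompact type. We average the rotations of $f$ against a
polynomial and apply Gronwall's inequality to one energy. Neither
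representation theory nor special functions are needed, and real and
non-real $\la$ are treated together. The proof gives the bounds on annuli of
width one, and also for the parameters $\la\in i\mathbb Z$, which had been
left open.
\end{abstract}

\maketitle

\section{Introduction and main results}

An eigenfunction of the Laplacian cannot be too small near infinity. The
model for such statements is a theorem of Rellich \cite{Rel}: if $\la>0$ and
$f\neq0$ solves $\Delta f+\la^2f=0$ outside a ball in $\mathbb R^n$, then
$\int_{R<|x|<2R}|f|^2\,dx\geq CR$ for large $R$. Banerjee and Garofalo
\cite{BG} deduced that $|f|^p$ is not integrable near infinity when
$0<p\leq 2n/(n-1)$.

Ganguly \cite{G} found the counterpart of these results for a rank one
Riemannian symmetric space $X=G/K$ of noncompact type. Write $\Delta_X$ for
its Laplace--Beltrami operator, $o=eK$ for the base point, and $2\rho$ for
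the exponential rate of volume growth. Fix $R_0>0$ and consider
\begin{equation}\label{helm}
\Delta_Xf+(\la^2+\rho^2)f=0
\qquad\text{in }\Omega:=\{x\in X: d(o,x)>R_0\}.
\end{equation}
Put $\gamma_p=2/p-1$. The main theorem of \cite{G} is the following.

\begin{thm}[Ganguly {\cite[Theorem 1.3]{G}}]\label{thm-G}
Let $\la\in\mathbb C\setminus i\mathbb Z$, and let $f\in C^2(\Omega)$ be a
nonzero solution of \eqref{helm}. There is $R_1>R_0$ such that the following
bounds hold for $R>R_1$, with $C>0$ independent of $R$.
\begin{enumerate}
\item For real $\la$,
\[
\int_{R<d(o,x)<2R}|f|^2\,dx\geq CR .
\]
\item For non-real $\la$ and $1\leq p<2$,
\[
\int_{R<d(o,x)<2R}|f|^p\,dx\geq C
\begin{cases}
e^{p(\gamma_p\rho-|\Im\la|)R}, & |\Im\la|\neq\gamma_p\rho,\\
R, & |\Im\la|=\gamma_p\rho.
\end{cases}
\]
\end{enumerate}
\end{thm}

The proof in \cite{G}, which is the only one we know of, solves the equation
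explicitly. It expands $f$ in spherical harmonics on $K/M$, using Kostant's
multiplicity one theorem and the eigenvalues of two Casimir-type operators.
It then transforms the equation for one coefficient into a hypergeometric
equation, and analyzes the solutions separately for real and non-real $\la$.
For $\la\in i\mathbb Z$ the basis of solutions used there degenerates, and
\cite[Section 4]{G} asks whether the bounds remain true.

Our purpose is to show that nothing has to be solved. We prove the following
single estimate, which contains Theorem \ref{thm-G} and answers that
question. Let $A_t:=\{x\in X: t<d(o,x)<t+1\}$.

\begin{thm}\label{thm-shell}
Let $\la\in\mathbb C$, and let $f\in C^2(\Omega)$ be a nonzero solution of
\eqref{helm}. There is $R_1>R_0$ such that, for each $1\leq p<\infty$,
\begin{equation}\label{shell}
\int_{A_t}|f|^p\,dx\geq C\,e^{p(\gamma_p\rho-|\Im\la|)t}\qquad(t>R_1),
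\end{equation}
with $C>0$ independent of $t$. Consequently, Theorem \ref{thm-G} holds for
every $\la\in\mathbb C$.
\end{thm}

The uniqueness assertions of \cite[Theorems 1.5, 1.7 and 1.10]{G} follow as
well, now with $\la\in i\mathbb Z$ allowed.

\begin{cor}\label{cor}
Let $\la\in\mathbb C$. A solution $f\in C^2(\Omega)$ of \eqref{helm}
vanishes identically under any one of the following conditions:
\begin{enumerate}
\item $f\in L^p(\Omega)$, where $1\leq p\leq2$ and
$|\Im\la|\leq\gamma_p\rho$;
\item $f\in L^{p,\infty}(\Omega)$, where $1\leq p<2$ and
$|\Im\la|<\gamma_p\rho$;
\item the mean of $|f|$ over the sphere $d(o,x)=t$ is
$o(e^{-(\rho+|\Im\la|)t})$ as $t\to\infty$.
\end{enumerate}
\end{cor}

The idea is as follows. A polynomial average of the rotations of $f$ is again
a solution, and it is dominated by the spherical means of $|f|$. Its
restrictions to the spheres about $o$ all lie in one finite-dimensional
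space, which we never need to identify. Because the spheres expand
exponentially, the angular part of $\Delta_X$ is then an error of size
$e^{-2t}$. What remains is a perturbation of $w''+\la^2w=0$, whose energy
cannot decay faster than $e^{-2|\Im\la|t}$.

\begin{rem}
The tools are classical. Passing to finitely many angular modes goes back to
Rellich \cite{Rel}, and the $L^p$ bounds in \cite{G} also come from
dominating one mode by the spherical means of $|f|^p$. Our average is the
usual device for producing $K$-finite vectors. That $K$-finite
eigenfunctions satisfy constant coefficient equations up to exponentially
small errors is the principle behind Harish-Chandra's theory of asymptotics;
compare \cite[Ch.~4]{W}. The Liouville substitution and the energy inequality
are standard for ordinary differential equations; see \cite{Ha}. All that we
need from these sources is proved below.
\end{rem}

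Related work concerns $L^2$ norms. Chen and Liu proved a uniqueness theorem
on real hyperbolic spaces (see the account in \cite[Section 1]{G}), and
Ballmann, Mukherjee and Polymerakis \cite{BMP} excluded point spectrum on
certain Hadamard manifolds. Commutator methods give Rellich theorems on
manifolds with ends \cite{IS}, and for complex eigenvalues on $\mathbb R^n$
\cite{I}. Such methods need no symmetry. However, passing from an $L^2$ lower
bound to an $L^p$ one with $p<2$ by local elliptic estimates misses the
factor $e^{p\gamma_p\rho t}$ in \eqref{shell}.

Section \ref{sec-pre} recalls geodesic polar coordinates, Section
\ref{sec-proof} contains the proofs, and Section \ref{sec-end} comments on
the scope of the argument.

\subsection*{Notations}
The positive constants implicit in $\lesssim$, $\gtrsim$, $\asymp$ and
$O(\cdot)$, and those denoted by $C$, may depend on $X$, $R_0$, $\la$, $f$
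and $p$. They never depend on $t$ or $R$. The volume of $A\subset X$ is $|A|$.

\section{Riemannian symmetric spaces of noncompact type}\label{sec-pre}

\subsection{The metric in polar coordinates}
Let $m_\gamma\geq1$ and $m_{2\gamma}\geq0$ be the multiplicities of the
restricted roots $\gamma$ and $2\gamma$. We scale the metric so that $\gamma$
has length one, whence $\rho=\frac12m_\gamma+m_{2\gamma}$. Another scaling
would only rescale $\la$, $\rho$ and $R$. Let $S$ be the unit sphere of
$T_oX$, with its round metric $g_S$ and rotation invariant probability
measure $d\omega$. We use two textbook facts; see
\cite[Ch.~VI, Theorem 1.1; Ch.~V, Lemma 6.3; Ch.~IV, Theorem 4.1]{H}.

\begin{enumerate}
\item[(a)] The map $(t,\omega)\mapsto\operatorname{Exp}_o(t\omega)$ is a
diffeomorphism of $(0,\infty)\times S$ onto $X\setminus\{o\}$. The isometries
in $K$ act by $k(t,\omega)=(t,k\omega)$, through orthogonal maps of $T_oX$,
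and they act transitively on $S$.
\item[(b)] In these coordinates the metric is $dt^2+g_t$. At every point of
$S$, the eigenvalues of $g_t$ relative to $g_S$ are $\sinh^2t$ and
$\frac14\sinh^22t$, with multiplicities $m_\gamma$ and $m_{2\gamma}$.
\end{enumerate}

We replace $K$ by its image in the orthogonal group of $T_oX$, so that it is
a compact group of matrices, and let $dk$ be its Haar probability measure. By
transitivity, $\int_K\phi(k\omega_0)\,dk=\int_S\phi\,d\omega$ for all
$\phi\in C(S)$ and $\omega_0\in S$.

\subsection{The Laplace--Beltrami operator}
By (b), the Riemannian measure of $(S,g_t)$ is $J(t)\,d\omega$, where
$J(t)=C(\sinh t)^{m_\gamma}(\sinh2t)^{m_{2\gamma}}$. Hence
\begin{equation}\label{polar}
dx=J(t)\,dt\,d\omega,\qquad
\Delta_X=\partial_t^2+\frac{J'}{J}\,\partial_t+L_t,
\end{equation}
where $L_t$ is the Laplacian of $(S,g_t)$. For $t\geq R_0$ we have
$|A_t|\asymp J(t)\asymp e^{2\rho t}$. The function
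$b:=J'/(2J)=\frac12m_\gamma\coth t+m_{2\gamma}\coth2t$ satisfies
$b=\rho+O(e^{-2t})$ and $b'=O(e^{-2t})$ there, so
\begin{equation}\label{V}
V:=\frac{(\sqrt J)''}{\sqrt J}-\rho^2=b'+b^2-\rho^2=O(e^{-2t}).
\end{equation}
Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(S,d\omega)$, and
let $\nabla$ be the gradient of $g_S$. Since $g_t\geq(\sinh t)^2g_S$,
integration by parts on $(S,g_t)$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{green}
|\langle L_tY,Z\rangle|\leq(\sinh t)^{-2}\,\|\nabla Y\|\,\|\nabla Z\|
\qquad(Y,Z\in C^2(S)).
\end{equation}
This is all we need to know about $L_t$.

\section{Proofs of main results}\label{sec-proof}

Everything follows from the case $p=1$.

\begin{prop}\label{prop}
Let $\la\in\mathbb C$, and let $f\in C^2(\Omega)$ be a nonzero solution of
\eqref{helm}. Then, for all large $t$,
\begin{equation}\label{L1}
\int_{A_t}|f|\,dx\gtrsim e^{(\rho-|\Im\la|)t}.
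\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: averaging.} Choose $(t_0,\omega_0)\in\Omega$ with
$f(t_0,\omega_0)\neq0$. For a polynomial $\eta$ in the matrix entries of $k$,
put
\[
u(t,\omega):=\int_K\eta(k)\,f(t,k\omega)\,dk\qquad(t>R_0,\ \omega\in S).
\]
By the Weierstrass theorem we can fix $\eta$ so close to
$k\mapsto\overline{f(t_0,k\omega_0)}$ that $u(t_0,\omega_0)\neq0$. As $K$ acts
by isometries, $u$ is a $C^2$ solution of \eqref{helm}. Moreover,
\begin{equation}\label{dom}
|u(t,\omega)|\leq\max_K|\eta|\int_S|f(t,\omega')|\,d\omega'.
\end{equation}
For $h\in K$ we have $h^{-1}=h^{T}$, so
\[
u(t,h\omega_0)=\int_K\eta(kh^{T})\,f(t,k\omega_0)\,dk
\]
is a polynomial in the entries of $h$ of degree at most $\deg\eta$. Since
$K\omega_0=S$, the functions $u(t,\cdot)$, $t>R_0$, therefore span a
finite-dimensional space $H\subset C^2(S)$.

\smallskip
\emph{Step 2: the angular term is small.} Put
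$w(t):=\sqrt{J(t)}\,u(t,\cdot)$. This is a $C^2$ curve in $H$ with
$w(t_0)\neq0$. By \eqref{polar} and \eqref{V}, the equation for $u$ becomes
\[
w''+\la^2w=Vw-L_tw .
\]
All the other terms lie in $H$, so $L_tw$ does too. Because $\dim H<\infty$,
we have $\|\nabla Y\|\lesssim\|Y\|$ on $H$. Thus \eqref{green}, with $Y=w$ and
$Z=L_tw$, gives $\|L_tw\|\lesssim e^{-2t}\|w\|$. Hence
\begin{equation}\label{ode}
\|w''+\la^2w\|\leq Ce^{-2t}\|w\|\qquad(t\geq t_0).
\end{equation}

\smallskip
\emph{Step 3: the energy.} We claim that, for large $t$,
\begin{equation}\label{low}
\|w(t)\|+\|w'(t)\|\gtrsim e^{-|\Im\la|t}.
\end{equation}
Let $\la\neq0$; the value $\la=0$, which Theorem \ref{thm-G} does not
require, is treated in Remark \ref{zero}. Put
$E:=\|w'\|^2+|\la|^2\|w\|^2$. From \eqref{ode}, the identity
$\bigl||\la|^2-\la^2\bigr|=2|\la|\,|\Im\la|$ and the inequality
$2|\la|\,\|w\|\,\|w'\|\leq E$, we get
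\[
E'=2\Re\langle w''+|\la|^2w,\,w'\rangle
\geq-\bigl(2|\Im\la|+C|\la|^{-1}e^{-2t}\bigr)E .
\]
Since $E(t_0)>0$ and $e^{-2t}$ is integrable, it follows that
$E(t)\gtrsim e^{-2|\Im\la|t}$. This is \eqref{low}.

\smallskip
\emph{Step 4: removing the derivative.} By \eqref{ode},
$\|w''\|\lesssim\|w\|$. Taylor's formula therefore gives
\[
\|w(t)+sw'(t)\|\leq\|w(t+s)\|+C\int_t^{t+1}\|w(r)\|\,dr
\qquad(0\leq s\leq1).
\]
Integrate in $s$. The expression $\int_0^1\|Y+sZ\|\,ds$ is a norm on the
finite-dimensional space $H\times H$, so it is comparable to $\|Y\|+\|Z\|$.
Using also \eqref{dom} and $\sqrt{J(r)}\asymp e^{-\rho t}J(r)$ for
$t\leq r\leq t+1$, we obtain
\[
\|w(t)\|+\|w'(t)\|\lesssim\int_t^{t+1}\|w(r)\|\,dr
\lesssim e^{-\rho t}\int_{A_t}|f|\,dx .
\]
Together with \eqref{low}, this proves \eqref{L1}.
\end{proof}

\begin{rem}\label{zero}
To prove \eqref{low} for $\la=0$, take $E:=\|w'\|^2+\|w-tw'\|^2$. Then
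$\|w\|\leq(1+t)\sqrt E$, so $E(t_0)>0$. Since $(w-tw')'=-tw''$, inequality
\eqref{ode} gives $|E'|\lesssim(1+t)^2e^{-2t}E$. Hence $E\asymp1$, and so
$\|w''\|\lesssim(1+t)e^{-2t}$. Consequently $w'=Z+O(e^{-t})$ and $w-tw'\to Y$
for some $Y,Z\in H$, which are not both zero because $E\asymp1$. Either
$w'\to Z\neq0$, or $Z=0$ and $w\to Y\neq0$. In both cases \eqref{low} holds.
\end{rem}

\begin{proof}[Proof of Theorems \ref{thm-shell} and \ref{thm-G}]
Choose $R_1>\max(R_0,1)$ so that \eqref{L1} holds for $t>R_1$. For such $t$,
H\"older's inequality gives
\[
\int_{A_t}|f|^p\,dx\geq|A_t|^{1-p}\Bigl(\int_{A_t}|f|\,dx\Bigr)^p
\gtrsim e^{2\rho(1-p)t+p(\rho-|\Im\la|)t}
=e^{p(\gamma_p\rho-|\Im\la|)t},
\]
which is \eqref{shell}. For $R>R_1$, the annulus $R<d(o,x)<2R$ contains the
disjoint sets $A_{R+j}$, $0\leq j<\lfloor R\rfloor$, and there are at least
$R/2$ of them. The first alone gives the exponential bound in Theorem
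\ref{thm-G}(2). If $|\Im\la|=\gamma_p\rho$, each of them contributes at least
a fixed positive constant, so the total is $\gtrsim R$. This is the linear
bound in part (2) and, since $\gamma_2=0$, also part (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that $f\neq0$. Under (1), we have $\int_{A_t}|f|^p\,dx\to0$, contrary
to \eqref{shell}. Under (3), we have
$\int_{A_t}|f|\,dx=o(e^{(\rho-|\Im\la|)t})$, contrary to \eqref{L1}. Under (2)
with $p>1$,
\[
\int_{A_t}|f|\,dx\leq\int_0^\infty\min(|A_t|,Cs^{-p})\,ds
\lesssim|A_t|^{1-1/p}\asymp e^{(\rho-\gamma_p\rho)t},
\]
again contrary to \eqref{L1}.

Finally, assume (2) with $p=1$. Integrating the distribution function in the
same way shows that $\int_{B(x,1)}|f|^{1/2}$ is bounded for $d(o,x)>R_0+2$.
The function $v=|f|^2$ satisfies $\Delta_Xv\geq-2|\la^2+\rho^2|v$. For such a
nonnegative subsolution, the local maximum principle
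\cite[Theorem 9.20]{GT} gives $v(x)^{1/4}\leq C\int_{B(x,1)}v^{1/4}$, and $C$
is independent of $x$ because $X$ is homogeneous. So $f$ is bounded near
infinity. Being in weak $L^1$, it then lies in $L^q$ near infinity for every
$q>1$. For $q$ close to $1$ we have $|\Im\la|\leq\gamma_q\rho$, and this
contradicts \eqref{shell}.
\end{proof}

\section{Concluding remarks}\label{sec-end}

\begin{enumerate}
\item For $\la\neq0$, Steps 3 and 4 need only that the factor $e^{-2t}$ in
\eqref{ode} is bounded and integrable. On $\mathbb R^n$, $n\geq2$, we have
$\rho=0$, $g_t=t^2g_S$ and $J=Ct^{n-1}$, and Steps 1 and 2 give \eqref{ode}
with $t^{-2}$ in its place. For real $\la\neq0$ the same proof thus yields
\[
\int_{A_t}|f|^p\,dx\gtrsim t^{(n-1)(1-p/2)}\qquad(1\leq p<\infty).
\]
Summing over annuli recovers Rellich's theorem, and the theorem of Banerjee
and Garofalo in the range $1\leq p\leq2n/(n-1)$.

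\item Step 1 depends on $K$ being transitive on spheres. The argument
therefore does not address the question raised in \cite[Section 4]{G} for
non-symmetric Damek--Ricci spaces.
\end{enumerate}

\end{document}
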